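# Rigorous theory of correlation effects in the magnetic relaxation of two-dimensional nanoparticle ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract**

The leading correlation correction to the relaxation law of a dipolar nanoparticle lattice with perpendicular anisotropy is derived, with an error bound independent of the ensemble size. In the limit of small field fluctuations, the intersections of the exact and mean-field laws are classified. At zero bias they occur only if the total dipolar coupling exceeds $k_BT$. For weakly coupled spheres at nonnegative bias, the exact law is proved to lie below the mean-field one at all times. For strongly coupled spheres, correlations are proved to lower the final magnetization of the square lattice at every nonzero bias, and to raise that of the hexagonal lattice in an explicit field interval.

---

Planar lattices of single-domain particles with perpendicular easy axes serve as a model of recording media, whose lifetime is limited by thermal reversal of the magnetic moments. Their relaxation has been described using the mean dipolar field [1] and its fluctuations [2]. Denisov, Lyutyy, and Trohidou [3,4] included correlations by simulating ensembles of Co spheres. On the square lattice they found the actual relaxation to be faster than the mean-field one at first. The two curves then intersected once at zero or negative bias, twice at small positive bias, and never at large positive bias. They also argued qualitatively that correlations reduce the final magnetization, and that a hexagonal lattice relaxes more slowly than a square one of equal density. Other work uses simulations [5] or expansions in weak coupling without error bounds [6]. To our knowledge, these intersection rules have not been proved, and their range of validity is unknown.

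In this letter, we treat the problem analytically. Moments $m\sigma_i$, $\sigma_i=\pm1$, occupy a periodic $L\times L$ lattice of spacing $d$, and $\sigma_i(0)=1$. The local field in units of $k_BT/m$ is
$$x_i=h-\sum_jK_{ij}\sigma_j,\qquad h=mH_0/k_BT,$$
where $H_0$ is the bias field. The matrix $K$ is symmetric and translation invariant, with $K_{ij}\ge0$ and $K_{ii}=0$. For spheres, $K_{ij}=\beta(d/r_{ij})^3$, summed over periodic images, with $\beta=m^2/d^3k_BT$. We define
$$\kappa=\sum_jK_{0j},\qquad \eta=(K^2)_{00},\qquad \varepsilon^2=(K^4)_{00}/\eta,$$
so that $\eta\le\varepsilon^2\le\kappa^2$.

Time is measured in units of the zero-field relaxation time of an isolated particle. Moment $i$ reverses at Brown's rate [3,7] $w(\sigma_ix_i)$, where
$$w(y)=\tfrac12\Big(1-\frac{y^2}{4a^2}\Big)\Big(1+\frac{y}{2a}\Big)e^{-y-y^2/4a},\tag{1}$$
$a=mH_a/2k_BT$, and $H_a$ is the anisotropy field. Put
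$$A(x)=w(-x)-w(x),\qquad \Gamma(x)=w(-x)+w(x),\qquad f(\sigma,x)=A(x)-\sigma\Gamma(x).$$
The exact relaxation law $\rho=\langle\sigma_0\rangle$ and the mean-field law $u=\rho_{mf}$ obey
$$\dot\rho=\langle f(\sigma_0,x_0)\rangle,\qquad \dot u=F(u)\equiv f(u,h-\kappa u),\qquad \rho(0)=u(0)=1.$$
The speed $v=-\dot u$ is positive, since $v(0)>0$ and $\dot v=F'(u)v$. An *intersection* is a time $t>0$ at which $\rho=u$.

We first find the correction to $u$. Evaluate $A$, $\Gamma$, $\Gamma'$, $B=f_x$, and $f_{xx}$ at $(u,h-\kappa u)$, and define a matrix $S$ and a time shift $\theta$ by
$$\dot S=-2(\Gamma+BK)S+2(\Gamma-uA),\qquad Q=(K^2S)_{00},\qquad G=-(KS)_{00},$$
$$v\dot\theta=\Gamma'G-\tfrac12f_{xx}Q,\qquad S(0)=0,\qquad\theta(0)=0.\tag{2}$$
These equations are solvable by quadratures. The quantity $Q$ describes the variance of the local field, and $G$ its correlation with the moment on which it acts. Equations of this type are familiar from formal expansions about mean-field dynamics [8]. Here we also control the remainder.

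**Result 1.** *Let $|h|\le h_0$, $\kappa\le\kappa_0$, $a\ge h_0+\kappa_0$, and $t\le t_0$. Then*
$$\rho=u-v\theta+R,\qquad R(0)=0,\qquad|\dot R|\le Ct\,\eta^{4/3},\tag{3}$$
*where $C$ depends only on $h_0,\kappa_0,t_0$.*

*Proof.* For a function $\varphi(\sigma)$, let $\nabla_i\varphi$ be its largest absolute change on reversing $\sigma_i$. Reversing $\sigma_j$ changes the rate at $i\neq j$ by at most $CK_{ij}$. The evolution operator $P_t$ therefore satisfies $\nabla P_t\varphi\le M\nabla\varphi$ componentwise, with $M=e^{Ct_0K}$ (Ref. [9], Theorem I.3.9). The $\ell^1$ and $\ell^2$ operator norms of $M$ are at most $e^{Ct_0\kappa}$.

The martingale $t'\mapsto P_{t-t'}\varphi(\sigma(t'))$ runs from $\langle\varphi\rangle$ to $\varphi(\sigma(t))$. It jumps by at most $(M\nabla\varphi)_i$ when $\sigma_i$ reverses, and the rates are bounded. Its quadratic variation and Burkholder's inequality [10] give
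$$|\mathrm{Cov}(\varphi,\psi)|\le Ct\,(\nabla\varphi,M^2\nabla\psi),\qquad\langle(\varphi-\langle\varphi\rangle)^4\rangle\le Ct\|\nabla\varphi\|_2^4.\tag{4}$$

Set $\xi_i=\sigma_i-\rho$, $y=-K\xi$, $Q_*=\langle y_0^2\rangle$, and $G_*=\langle\xi_0y_0\rangle$. Since $K_{00}=0$ and $(K^n)_{00}\le\kappa^{n-2}\eta$ for $n\ge2$, we have $(M^2K)_{00}\le C\eta$. Thus $|G_*|\le Ct\eta$, and $\langle|y_0|^n\rangle\le Ct\eta^{n/2}$ for $n=2,3,4$.

Next let $X=(\alpha,\xi)$, where $\|\alpha\|_1\le C$ and $\|\alpha\|_2^2\le C\eta$. We claim that
$$|\langle\xi_0y_0^2\rangle|+\sum_i|\alpha_i|\,|\langle\xi_iy_iX\rangle|\le Ct\eta^{4/3}.\tag{5}$$
To see this, clip $y_i$ and $X$ to $[-\lambda,\lambda]$. Their product changes by at most $(y_i^4+X^4)/\lambda^2$, whose mean is at most $Ct\eta^2/\lambda^2$. For the clipped product, $\nabla_j\le2\lambda(K_{ij}+|\alpha_j|)$, so by (4) it contributes at most $Ct\lambda\eta$ to the sum. The first term of (5) is treated in the same way. Choosing $\lambda=\eta^{1/3}$ proves the claim.

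Taylor expansion about $(\rho,h-\kappa\rho)$ reads
$$f(\sigma_i,x_i)=F(\rho)-\Gamma\xi_i+By_i-\Gamma'\xi_iy_i+\tfrac12(f_{xx}-\Gamma''\xi_i)y_i^2+O(|y_i|^3).\tag{6}$$
Hence
$$\dot\rho=F(\rho)+\tfrac12f_{xx}Q_*-\Gamma'G_*+O(t\eta^{4/3}).\tag{7}$$
Gronwall's inequality gives $\rho-u=O(\eta t^2)$, so the coefficients may be evaluated at $u$.

Let $S_*$ be the covariance matrix of $\sigma$. For fixed $\alpha$, the master equation gives exactly
$$(\alpha,\dot S_*\alpha)=2\sum_i\alpha_i\langle Xf(\sigma_i,x_i)\rangle+4\langle w(\sigma_0x_0)\rangle\|\alpha\|_2^2 .$$
Here $4\langle w\rangle=2(\Gamma-uA)+O(\eta)$. By (5) and (6), the right side equals
$$-2(\alpha,(\Gamma+BK)S_*\alpha)+2(\Gamma-uA)\|\alpha\|_2^2+O(\eta^{4/3}).$$
Now take $\alpha(t')=\exp[-\int_{t'}^t(\Gamma+BK)]\,Ke_0$, where $e_0$ is the unit vector at site 0. This vector has the required norms, and the derivative of $(\alpha,(S_*-S)\alpha)$ with respect to $t'$ is $O(\eta^{4/3})$. Thus $Q_*=Q+O(t\eta^{4/3})$.

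Finally, translation invariance and $K_{00}=0$ give
$$\dot G_*=2\langle y_0f(\sigma_0,x_0)\rangle=-2\Gamma G_*+2BQ_*+O(\eta^{4/3}),\tag{8}$$
while (2) gives $\dot G=-2\Gamma G+2BQ$. So $G_*=G+O(t\eta^{4/3})$. Equation (7) becomes $\dot R=F'(u)R+O(t\eta^{4/3})$, which proves (3). ∎

The role of the bias field can be worked out in the limit $a\to\infty$, $\varepsilon\to0$. Spheres approach this limit as $\kappa\to0$. Thin rods of length $\ell\gg d$ approach it at *any* fixed $\kappa$. Indeed, their poles give $K_{ij}\propto r_{ij}^{-1}-(r_{ij}^2+\ell^2)^{-1/2}$, so for large $L$ the quantity $\eta$ is of order $\kappa^2(d/\ell)^2\ln(\ell/d)$. Young's inequality gives $(K^4)_{00}\le(\sum_jK_{0j}^{4/3})^3\le C\kappa^4(d/\ell)^2$, whence $\varepsilon^2\le C\kappa^2/\ln(\ell/d)$.

In this limit $\Gamma=\cosh(h-\kappa u)$. With
$$z=\tanh(\kappa u-h),\qquad s=1-u^2,$$
we have $v=\Gamma(u+z)$, $B=\Gamma(1+uz)$, and $\dot s=-2\Gamma s+2B$. Define
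$$\dot c=-2\Gamma c+2Bs,\qquad\dot\Theta=\frac s2-\frac{cz}{u+z},\qquad c(0)=\Theta(0)=0.\tag{9}$$
Also let $h_+=0$ for $\kappa\le1$, and $h_+=\sqrt{\kappa(\kappa-1)}-\operatorname{arcosh}\sqrt\kappa$ for $\kappa>1$.

**Result 2.** *Let $a\to\infty$ and $\varepsilon\to0$, with $h$ fixed and $\kappa$ convergent. Then $(u-\rho)/\eta v\to\Theta$ on bounded time intervals. The positive zeros of $\Theta$ are as follows.*

- *For $h<0$ there is exactly one, and it is simple.*
- *For $h=0$ there is none if $\kappa\le1$, and exactly one, which is simple, if $\kappa>1$.*
- *For $h>0$ there are at most two. There are none if $h\ge h_+$. There are two simple ones if $\kappa>1$ and $h$ is small.*

*If the zeros are simple and all precede $t_0$, the number of intersections in $(0,t_0]$ is eventually equal to their number.*

*Proof.* The matrix $S$ is a smooth function of $K$ that equals $s$ at $K=0$. Thus $S=s+K\Phi$ with $\|\Phi\|\le Ct$. Schwarz's inequality gives $Q=\eta[s+O(\varepsilon t)]$, and $G$ follows from $\dot G=-2\Gamma G+2BQ$. By Result 1, the derivative of $(u-\rho)/\eta v$ is then $\dot\Theta+o(1)t$. Since $\dot\Theta=v(0)t+O(t^2)$ near $t=0$, only the zeros of $\Theta$ remain to be counted.

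Put $\omega=1-c/s^2$ and $p=2s(1-\omega)-1$. From (9),
$$\dot\Theta=\frac{sE}{2(u+z)},\qquad E=u-pz,\qquad\dot p=4B\omega,$$
$$\dot\omega=-\frac{2\Gamma}{s}(1+2uz+u^2)(\omega-\omega_*),\qquad\omega_*=\frac{u(u+z)}{2u(u+z)+s}.$$
As $t\to0$, both $\omega$ and $\omega_*$ tend to $1/2$. Afterwards $\omega_*<1/2$, so $\omega<1/2$. As long as $u,z>0$, the function $\omega_*$ is positive and strictly decreasing. On that interval, therefore, $\omega>\omega_*>0$, $\omega$ decreases, and $p$ increases while remaining below 1.

Suppose first that $h\ge h_+$. Then $u>0$, and $z\le u$ because $h_+=\max_{0\le u<1}(\kappa u-\operatorname{artanh}u)$. If $z>0$, we have $E>u-z\ge0$. If $z\le0$, Eq. (9) gives $\dot\Theta>0$ directly. So there is no zero.

Next let $h<0$, or $h=0$ and $\kappa>1$. Then $z>0$ always. While $u>0$, the ratio $u/z$ decreases in time, since $z>(1-z^2)\operatorname{artanh}z\ge\kappa u(1-z^2)$. Hence $E/z=u/z-p$ strictly decreases. Once $u\le0$, the bound $\omega<1/2$ gives $E<u(1+uz)\le0$. At large times $\dot\Theta\to-\infty$ if $h<0$, while for $h=0$
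$$\dot\Theta\to\frac{1-\kappa}{2(1+\kappa)}<0.\tag{10}$$
Thus $\Theta$ rises and then falls to $-\infty$, with one simple zero.

Finally let $h>0$. The zeros of $E$ lie in the time interval where $z>0$ and $p>0$. There
$$\dot E=\Gamma[p\kappa(1-z^2)-1]E+\Gamma z(1+p)\Big\{p\kappa(1-z^2)-1-\frac{4(1+uz)\omega}{1+p}\Big\}.$$
The expression in braces is strictly increasing. After multiplication by a positive integrating factor, $E$ therefore has at most one turning point, a minimum. So $\dot\Theta$ has at most two zeros and is negative only between them. Since $\dot\Theta\to+\infty$, the function $\Theta$ has at most two positive zeros. It has two simple ones whenever it takes a negative value. For $\kappa>1$ and small $h$ it does so, by continuity from $h=0$. ∎

The pattern found in Ref. [4] thus has a threshold. The first term of $\dot\Theta$ is the acceleration by field fluctuations. The second is the retardation by correlations, which at zero bias can prevail only if $\kappa>1$. Keeping the full matrix $S$ does not move the sign change of the final slope. For $a=\infty$, $h=0$, and positive definite $1+K$, we have $S\to(1+K)^{-1}$ and $Q-G\to K_{00}=0$, so $\dot\theta/Q$ has the same limit as in (10).

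For weakly coupled spheres, the restriction to bounded times can be removed.

**Result 3.** *Consider spheres on a given lattice. For each $h_0$, if $\kappa$ and $1/a$ are small enough, then $\rho(t)<u(t)$ for all $t>0$ and all $0\le h\le h_0$. For each fixed $h<0$, if $\kappa$ and $1/a$ are small enough, there is exactly one intersection on $(0,\infty)$. The smallness conditions do not depend on $L$.*

*Proof.* For spheres $\eta\ge\kappa^2/C$. In this proof $A$ and $\Gamma$ are evaluated at $h$, so that $\Gamma-|A|\ge1/C$ and $|A|\le\Gamma|h|$.

As in the duality method [11], expand functions in the products $\sigma_Z=\prod_{i\in Z}\sigma_i$. The sum of the absolute values of the coefficients is a submultiplicative norm. Write $f(\sigma_i,x_i)=A-\Gamma\sigma_i+g_i$, and expand $g_i$ in powers of $K$. The terms of order $n$ and higher, for $n=1,2,3$, have norm $O(\kappa^n)$. Their part even in $\sigma$ has norm $O(\kappa^n|h|)$, because $A(x)$ is odd and $\Gamma(x)$ is even.

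The deviations $\delta_Z=\langle\sigma_Z\rangle-\rho^{|Z|}$ vanish at $t=0$, and vanish identically for $|Z|\le1$. They obey
$$\dot\delta_Z=\sum_{i\in Z}\big[-\Gamma\delta_Z+A\delta_{Z\setminus i}+\langle\sigma_{Z\setminus i}\,g_i\rangle-\rho^{|Z|-1}\langle g_i\rangle\big].\tag{11}$$
Applying this to the largest $|\delta_Z|$ gives $|\delta_Z|\le C\kappa$ for all $Z$ and $t$.

Let $\delta_o$ be the largest $|\delta_Z|$ with $|Z|$ odd, and let $Y=|h|+|\rho|$. By parity, for odd $|Z|$ the last three terms in the bracket of (11) are $O(\kappa(Y+\delta_o))$. Likewise $\dot Y\ge-\Gamma Y-C\kappa(Y+\delta_o)$, with one-sided derivatives where needed.

Choose $C_1$ large and then $\kappa$ small. As long as $\delta_o\le C_1\kappa Y$, we have $\dot Y\ge-2\Gamma Y$, so $Y>0$. At a first time of equality, the maximizing $Z$ has $|Z|\ge3$, and (11) gives $d|\delta_Z|/dt<-2\Gamma|\delta_Z|$. The ratio $|\delta_Z|/Y$ would then be decreasing, which is impossible. Hence $Y>0$ and $\delta_o\le C_1\kappa Y$ for all $t$.

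Now compare $\langle f\rangle$ with its value for independent moments of mean $\rho$. The first-order term contributes the difference $-\Gamma'(h)G_*$. Higher terms contribute $O(\kappa^3|h|+\kappa^2\delta_o)=O(\kappa^3Y)$. Expanding the independent average to second order, we obtain
$$\dot\rho=F(\rho)+\tfrac12f_{xx}(\rho,h)\,\eta(1-\rho^2)-\Gamma'(h)G_*+O(\kappa^3Y).\tag{12}$$
The exact first equality in (8) similarly gives
$$\dot G_*=-2\Gamma G_*+2f_x(\rho,h)\,\eta(1-\rho^2)+O(\kappa^3).$$
Both estimates are uniform in time. As $\kappa,1/a\to0$, it follows that $1-\rho^2\to s$ and $G_*/\eta\to c$ uniformly, where $s$ and $c$ are taken at $\kappa=0$. Both limits are bounded below by a positive constant for $t\ge1$. Also $f_{xx}(u,h)=-v+o(1)(|h|+|u|)$. At any intersection, therefore,
$$\frac{d}{dt}(\rho-u)=-\eta\big[\tfrac12vs+c\sinh h+o(1)Y\big].\tag{13}$$

For $h\ge0$ we have $Y\le C(v+h)$ there, so (13) is negative if $t\ge1$. The uniform estimate (3), with (9), gives $\rho<u$ on $(0,1]$. A first intersection is thus impossible.

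For fixed $h<0$, expression (13) is positive beyond a large $t_0$, since $v$ is then small. By Result 2 there is one intersection before $t_0$, and $\rho(t_0)>u(t_0)$. No other can follow. ∎

We now turn to strongly coupled spheres, for which the lattice structure is decisive. Here we allow any smooth positive rate that is strictly convex on the range of local fields and obeys detailed balance, $w(-y)=e^{2y}w(y)$. An example is Néel's rate for high barriers, which is (1) without its algebraic prefactor. Then $\rho(\infty)$ is the Gibbs magnetization and $u(\infty)=\tanh[h-\kappa u(\infty)]$. Both have the sign of $h$.

Differentiating the equations of motion at $t=0$, with $x=h-\kappa$, gives
$$\rho-u=-t^2w(x)\sum_j\big[w(x+2K_{0j})-w(x)-2K_{0j}w'(x)\big]+O(t^3).$$
By convexity, the exact relaxation starts faster at every coupling. An intersection must therefore occur whenever $\rho(\infty)>u(\infty)$. Put $b=h/\beta=H_0d^3/m$.

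**Result 4.** *On the square lattice, for every $b\ne0$ and all sufficiently large $\beta$ and $L$,*
$$|\rho(\infty)|<|u(\infty)|.$$
*In particular, every negative bias produces an intersection. The inequality also holds for large $L$ at $\beta=1.968$, $|b|=2.302$. These values describe the Co ensemble of Ref. [4] at 300 K and $H_0=\pm500$ Oe, with $d$ equal to three particle radii.*

*Proof.* By symmetry take $b>0$, and write $\rho$ for $\rho(\infty)$. Lengths are in units of $d$ and energies in units of $m^2/d^3$. Let $J(\mathbf k)=\sum_{\mathbf r\ne0}r^{-3}e^{i\mathbf k\cdot\mathbf r}$. We use the representation
$$r^{-3}=\frac2{\sqrt\pi}\int_0^\infty\sqrt\tau\,e^{-\tau r^2}d\tau,\tag{14}$$
as in the treatment of Born's problem [12]. Jacobi's product formula, with $q=e^{-\tau}$, is
$$\sum_nq^{n^2}e^{ink}=\prod_{j\ge1}(1-q^{2j})\big[(1-q^{2j-1})^2+q^{2j-1}(2+2\cos k)\big].$$
With $U=2+2\cos k_x$ and $V=2+2\cos k_y$, it follows that
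$$J(\mathbf k)=J(\pi,\pi)+\sum_{j+l\ge1}\gamma_{jl}U^jV^l,\qquad\gamma_{jl}=\gamma_{lj}\ge0.\tag{15}$$

The first coefficients follow from the classical sum [13]
$$\Lambda(\nu)\equiv-\sum_{\mathbf r\ne0}\frac{(-1)^{r_x+r_y}}{r^{2\nu}}=4\sum_{n\ge1}\frac{(-1)^{n-1}}{n^\nu}\sum_{n\ge1}\frac{(-1)^{n-1}}{(2n-1)^\nu},$$
continued analytically in $\nu$. Its values at $\nu=\frac32,\frac12,-\frac12$ are $2.645887$, $1.615543$, and $0.418389$. Also $J_0\equiv J(0,0)=9.033622$ and $J(\pi,0)=2^{-3/2}J(\pi,\pi)$.

Apply the Laplacian in $\mathbf k$ once and twice to (15) at $(\pi,\pi)$. Each application lowers $\nu$ by one and changes the sign, so
$$4\gamma_{10}=\Lambda(\tfrac12),\qquad 8\gamma_{11}+48\gamma_{20}-4\gamma_{10}=-\Lambda(-\tfrac12).$$
Evaluating (15) at $(\pi,0)$ gives $16\gamma_{20}\le0.0949$. Therefore $\gamma_{11}>0.114$.

The terms $U$ and $V$ correspond to the squared sum of $\sigma$ on a bond, and $UV$ to that on an elementary square. Keep $\gamma_{10}(U+V)+0.114\,UV$ exactly. The rest of the sum in (15) is nonnegative, and we keep only its contribution at $\mathbf k=0$. The dipolar energy per site $W$, counted from the checkerboard state, then satisfies
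$$W\ge\langle\mathcal E\rangle+3.312\rho^2.\tag{16}$$
Here $\mathcal E=0,\ 0.807,\ 1.035,\ 2.527$ for a checkerboard, striped, three-to-one, and uniform square, respectively. If $\mu$ is the mean of $\sigma$ on the square, then $\mathcal E\ge2.07\mu$ and $\mathcal E\ge2.984\mu-0.457$. Hence
$$W\ge W_-(\rho)\equiv\max(2.07\rho,\ 2.984\rho-0.457)+3.312\rho^2.$$

Suppose first that $\bar u=b/J_0\le0.84$, so that $u(\infty)\to\bar u$ as $\beta,L\to\infty$. For a periodic trial state of magnetization $\rho_0<\bar u$ and energy at most $W_0$, the Gibbs variational principle gives
$$W_-(\rho)-b\rho\le W_0-b\rho_0+\beta^{-1}\ln2+o(1).$$
Since $W_-$ is convex and $W_-(\rho_0)\le W_0$, this forces $\limsup\rho<\bar u$, provided that
$$\Delta(\bar u)\equiv W_-(\bar u)-W_0-9.034\,\bar u(\bar u-\rho_0)>0.$$

As trial states, reverse the moments on a sublattice of density $n$ whose lattice sum of $r^{-3}$ is $\Sigma$. The energy is $\frac12[J_0-J(\pi,\pi)]-2n(J_0-\Sigma)$. The square sublattices with $n=\frac12,\frac14,\frac15$ have $\Sigma=n^{3/2}J_0$. For the sublattice $r_x+r_y\equiv0\pmod3$, Poisson summation along the diagonals gives $\Sigma=\zeta(3)/\sqrt2+2\sqrt2\pi^2/27$, up to Bessel terms smaller than $10^{-3}$. Thus $\Sigma<1.885$ in that case. We obtain:

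| $\rho_0$ | $W_0$ | $\bar u$ | lower bounds on $\Delta(\bar u)$ |
|---|---|---|---|
| 0 | 0 | $(0,\,0.36]$ | $\bar u(2.07-5.722\bar u)$ |
| 1/3 | 1.075 | 0.36, 0.50, 0.55 | 0.012, 0.035, 0.034 |
| 1/2 | 1.888 | 0.55, 0.75 | 0.049, 0.062 |
| 3/5 | 2.550 | 0.75, 0.84 | 0.077, 0.015 |

Between consecutive listed points $\Delta$ is concave, so all of $(0,0.84]$ is covered.

If $b/J_0>0.84$, then $u(\infty)>0.83$ for large $\beta$. Assume that $\rho\ge u(\infty)$, so that $n=(1-\rho)/2<0.085$. Detailed balance gives the insertion identity [14]
$$\frac n{1-n}=e^{-2(h-\kappa)}\Big\langle e^{-2\sum_jK_{0j}(1-\sigma_j)}\,\Big|\,\sigma_0=1\Big\rangle .$$
Site 0 and its four neighbors all point up with probability at least $1-5n\ge\max(0.575,e^{-9n})$. Restrict the average to this event and apply Jensen's inequality. For $\beta\ge9$ the average is at least
$$\exp\big[-9n-4(\kappa-4\beta)n/0.575\big]>e^{-4\kappa n}.$$
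So the increasing function $ne^{4\kappa n}/(1-n)$ exceeds $e^{-2(h-\kappa)}$, which is its value at the mean-field density. This contradicts $\rho\ge u(\infty)$.

It remains to treat the Co ensemble, for which $u(\infty)\approx0.241$. As a trial state, turn each down moment of the checkerboard up independently with probability $\rho_0=0.06$. The free energy per site, in units of $k_BT$, is
$$\beta\big[(2.6459-b)\rho_0+3.1939\rho_0^2\big]+\tfrac12\big[\rho_0\ln\rho_0+(1-\rho_0)\ln(1-\rho_0)\big]<-0.050.$$

By the chain rule, the Gibbs entropy per site is at most the conditional entropy of one corner of a square given the other three, plus $O(1/L)$ (compare Ref. [15]). That conditional entropy is at most $\langle-\ln P\rangle$ for any trial conditional probability $P$. We choose:

| adjacent corners; opposite corner | $++;-$ | $++;+$ | $+-;+$ | $+-;-$ | $--;+$ | $--;-$ |
|---|---|---|---|---|---|---|
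| $P(\text{up})$ | 0.26 | 0.21 | 0.96 | 0.9 | 0.999 | 0.5 |

By symmetry, $-\ln P$ may be averaged over the four corners. For the checkerboard, striped, three-up, all-up, three-down, and all-down squares, the averages are at most $0.152$, $1.663$, $0.417$, $1.561$, $3.052$, and $0.694$. Each is at most $0.152+\beta(\mathcal E-1.8\mu)$. With (16), the Gibbs free energy is therefore at least
$$\beta(3.312\rho^2-0.502\rho)-0.152-O(1/L).$$
For $\rho\ge0.23$ and large $L$ this exceeds $-0.035$, and so exceeds the trial value. Hence $\rho<0.23<u(\infty)$. ∎

The inequality of Result 4 is not a general consequence of antiferromagnetic correlations. Magnetization steps of dipolar dot arrays are known from comparisons of candidate states [16], and on the hexagonal lattice one such step overtakes the mean-field curve.

**Result 5.** *On the hexagonal lattice with $3.46\le|b|\le3.67$, one has $|\rho(\infty)|>|u(\infty)|$ for all sufficiently large $\beta$ and $L$. A positive bias in this interval therefore produces an intersection.*

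*Proof.* Let $\mathbf k_*$ be a corner of the Brillouin zone. Now $J_0=11.0342$ and $J(\mathbf k_*)=\frac12(3^{-1/2}-1)J_0=-2.3318$. Let $\chi_j=e^{i\mathbf k\cdot\mathbf r_j}$ at the vertices of an elementary triangle, and $I=|\chi_1+\chi_2+\chi_3|^2$. We show that
$$J(\mathbf k)-J(\mathbf k_*)\ge I/3.\tag{17}$$

Put $D_\tau=\sum_{\mathbf r}e^{-\tau r^2}(\cos\mathbf k\cdot\mathbf r-\cos\mathbf k_*\cdot\mathbf r)$. Baernstein's theorem [17] states that $D_\tau\ge0$ for all $\tau>0$ and all $\mathbf k$. For $\tau\ge1$ we improve it by grouping the vectors $\mathbf r$ into orbits under $60^\circ$ rotations.

On each orbit the sum of the cosines is a squared modulus minus 3. Outside the $\sqrt3\times\sqrt3$ sublattice this sum equals $-3$ at $\mathbf k_*$. Those orbits therefore contribute nonnegatively, and the nearest one contributes $e^{-\tau}I$.

On the first orbit of the sublattice,
$$6-\sum\cos\mathbf k\cdot\mathbf r=\sum_{\rm cyclic}|\chi_1^2-\chi_2\chi_3|^2\le\min(9,\,6I+2I^{3/2})\le9I.$$
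Here we used $\chi_1^2-\chi_2\chi_3=\chi_1\sum_j\chi_j-\sum_{j<l}\chi_j\chi_l$, where both sums have modulus $\sqrt I$. There are $n$ orbits at a distance of $n$ sublattice steps. They have $r^2\ge9n^2/4$, and by Schwarz's inequality each has a deficit of at most $9n^2I$. Summing gives $D_\tau\ge(e^{-\tau}-10e^{-3\tau})I$ for $\tau\ge1$. Equation (17) follows from (14), since
$$\frac2{\sqrt\pi}\int_1^\infty\sqrt\tau\,(e^{-\tau}-10e^{-3\tau})\,d\tau\approx0.358>\tfrac13 .$$

The squared sum of $\sigma$ on a triangle is at least 1. As in (16), the energy per site is therefore at least
$$\tfrac12J(\mathbf k_*)+\tfrac16+\tfrac12[J_0-J(\mathbf k_*)-3]\rho^2-b\rho .$$
The up-up-down state attains this bound at $\rho=1/3$. For $b\ge3.46$ the bound strictly decreases on $\rho\le1/3$, so $\liminf\rho(\infty)\ge1/3$ as $\beta,L\to\infty$. On the other hand, $u(\infty)\to b/J_0<1/3$ for $b\le3.67$. ∎

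We finally compare square and hexagonal lattices of spheres with equal cell areas, using the rate (1) at $h=0$. In the proof of Result 3 we then have $Y=\rho>0$, and Eq. (12) gives
$$\dot\rho/\rho=-1-\Big(1-\frac1{2a}\Big)\kappa+O(\kappa^2)$$
uniformly in time. For large $L$, the ratio of the hexagonal to the square value of $\kappa$ tends to $11.0342(\sqrt3/2)^{3/2}/9.0336\approx0.984$. At weak coupling the hexagonal magnetization therefore exceeds the square one for all $t>0$. This proves the ordering proposed in Ref. [4] in that regime.

In conclusion, the leading correlation correction to the relaxation law is given by Eq. (2), with a controlled error. For small field fluctuations, the intersection pattern previously seen in simulations holds above the threshold $\kappa=1$ and fails below it. At strong coupling, the sign of the final correlation effect depends on the lattice. The threshold is established on bounded time intervals in the limit $a\to\infty$, $\varepsilon\to0$, which at $\kappa>1$ is realized by long rods and not by spheres. For strongly coupled spheres, the intersections at zero and small positive bias remain numerical observations.

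---

[1] D. K. Lottis, R. M. White, and E. D. Dahlberg, Phys. Rev. Lett. **67**, 362 (1991).

[2] S. I. Denisov and K. N. Trohidou, Phys. Rev. B **64**, 184433 (2001).

[3] S. I. Denisov, T. V. Lyutyy, and K. N. Trohidou, Phys. Rev. B **67**, 014411 (2003); arXiv:cond-mat/0305343.

[4] S. I. Denisov, T. V. Lyutyy, and K. N. Trohidou, arXiv:cond-mat/0305291.

[5] D. A. Stariolo and O. V. Billoni, arXiv:0810.2940; M. Anand, arXiv:2105.00472.

[6] P. E. Jönsson and J. L. García-Palacios, arXiv:cond-mat/0102472; P.-M. Déjardin, arXiv:1109.4294; D. Ledue, R. Patte, F. Vernay, and H. Kachkachi, arXiv:2609.39811.

[7] W. F. Brown, Jr., Phys. Rev. **130**, 1677 (1963).

[8] O. Ovaskainen and S. J. Cornell, Proc. Natl. Acad. Sci. USA **103**, 12781 (2006); H. Komatsu, arXiv:2210.09664.

[9] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[10] D. L. Burkholder, Ann. Probab. **1**, 19 (1973). The fourth moment of a martingale starting at zero is at most a constant times the mean square of its predictable variation plus the mean sum of the fourth powers of its jumps.

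[11] R. Holley and D. W. Stroock, Adv. Math. **32**, 149 (1979).

[12] L. Bétermin and H. Knüpfer, arXiv:1704.02887.

[13] J. M. Borwein, M. L. Glasser, R. C. McPhedran, J. G. Wan, and I. J. Zucker, *Lattice Sums Then and Now* (Cambridge University Press, 2013).

[14] B. Widom, J. Chem. Phys. **39**, 2808 (1963).

[15] D. Poulin and M. B. Hastings, Phys. Rev. Lett. **106**, 080403 (2011).

[16] J. E. L. Bishop, A. Yu. Galkin, and B. A. Ivanov, Phys. Rev. B **65**, 174403 (2002); V. E. Kireev *et al.*, arXiv:1201.1747.

[17] A. Baernstein II, Contemp. Math. **201**, 227 (1997).
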